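# Subgame-perfect equilibria in mean-payoff games: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brice, Raskin and van den Bogaard characterized the outcomes of subgame-perfect ε-equilibria in multiplayer mean-payoff games. They proved that the threshold problem for these equilibria is decidable, and later that it is NP-complete. We give a short proof of these results. Its main step applies positional determinacy once, to an ordinary zero-sum mean-payoff game. This shows both that optimal credible punishments exist and that they have small descriptions. The rest is a linear program. The characterization and the NP upper bound also extend to payoffs defined by a limit superior.

## 1. Definitions and statement

A *game* has a finite set $\Pi$ of players and a finite directed graph $(V,E)$ in which every vertex has a successor. Put $n=|V|$. The vertices are partitioned into sets $V_i$, and player $i$ owns $V_i$. A *play* is an infinite path $\rho$. It visits the set $\mathrm{Occ}(\rho)$ of vertices and gives each player a real payoff $\mu_i(\rho)$.

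All our games are *prefix-independent*: deleting a finite prefix of a play does not change its payoffs. In a *mean-payoff game* there are rewards $r_i:E\to\mathbb Q$, and
$$\mu_i(\rho)=\liminf_{t\to\infty}\frac1t\sum_{k<t}r_i(\rho_k\rho_{k+1}).$$

**Equilibria.** A *profile* $\sigma$ from $v$ maps each *history* (finite path from $v$) to a successor of its last vertex. The *continuation* $\langle\sigma\rangle_h$ is the play that $\sigma$ generates after $h$, starting at the last vertex of $h$. The *outcome* is $\langle\sigma\rangle_v$.

A move after $h$ to a vertex other than $\sigma(h)$ is a *deviation* by the owner of the last vertex of $h$. An *$i$-history* or *$i$-play* of $\sigma$ is a history or play from $v$ on which no player other than $i$ deviates.

For $\varepsilon\ge0$, the profile $\sigma$ is an *$\varepsilon$-SPE* if
$$\mu_i(\pi)\le\mu_i(\langle\sigma\rangle_h)+\varepsilon$$
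for every history $h$, every player $i$, and every play $\pi$ extending $h$ on which no other player deviates after $h$.

The *threshold problem* takes a mean-payoff game, a vertex $v_0$, a rational $\varepsilon\ge0$ and vectors $a,b\in\mathbb Q^\Pi$, with numbers in binary. It asks whether some $\varepsilon$-SPE from $v_0$ has an outcome $\theta$ with $a\le\mu(\theta)\le b$.

**Negotiation.** The following notions are from [1]. A *requirement* is a map $\lambda:V\to\mathbb R\cup\{\pm\infty\}$. A play $\rho$ is *$\lambda$-consistent* if $\mu_j(\rho)\ge\lambda(x)$ for all $j$ and all $x\in V_j\cap\mathrm{Occ}(\rho)$.

For $v\in V_i$, a *$\lambda$-punishment at $v$* is a profile $\tau$ from $v$ whose continuation after every $i$-history is $\lambda$-consistent. (In the words of [1], $\tau_{-i}$ is $\lambda$-rational assuming $\tau_i$.) Its *value* is the supremum of $\mu_i$ over its $i$-plays.

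Let $\mathrm{nego}(\lambda)(v)$ be the infimum of the values of the $\lambda$-punishments at $v$, with $\inf\emptyset=+\infty$. The game has *steady negotiation* if this infimum is attained whenever a $\lambda$-punishment at $v$ exists.

Call $\lambda$ an *$\varepsilon$-fixed point* if $\mathrm{nego}(\lambda)\le\lambda+\varepsilon$. The inequality $\mathrm{nego}(\lambda)\ge\lambda$ always holds, because the outcome of a punishment is consistent. Let $\lambda^*$ be the pointwise infimum of all $\varepsilon$-fixed points. Since $\mathrm{nego}$ is monotone, $\mathrm{nego}(\lambda^*)\le\lambda+\varepsilon$ for each of them. Hence $\lambda^*$ is the least $\varepsilon$-fixed point.

**Theorem 1** ([1, 2]).

* **(a)** In a prefix-independent game, every $\varepsilon$-SPE outcome is $\lambda^*$-consistent. The converse holds if the game has steady negotiation.
* **(b)** Mean-payoff games have steady negotiation. So their $\varepsilon$-SPE outcomes are exactly the $\lambda^*$-consistent plays.
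* **(c)** The threshold problem is in NP, and in particular is decidable in exponential time. For the same inputs, $\lambda^*$ is computable in exponential time.
* **(d)** The threshold problem is NP-hard, even for $\varepsilon=0$.

## 2. Previous work and what is new

Building on Flesch and Predtetchinski [5], Brice, Raskin and van den Bogaard [1] proved (a), (b), (d) and a doubly exponential upper bound. Their proof uses a *concrete negotiation game*, whose objective involves the mean payoffs of all players. They analyse it using Kopczyński's half-positionality theorem and Borel determinacy, and then construct a piecewise affine representation of $\mathrm{nego}$.

In [2] they obtained NP membership. That proof starts from the characterization in [1]. It adds a polyhedral bound on the bit size of $\lambda^*$ and a further game, the *reduced negotiation game*. This is the simplest earlier route to Theorem 1 that I know. The results are collected in Brice's thesis [3] and surveyed in [4].

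The contribution here is a simpler proof, with three changes.

1. **One ordinary mean-payoff game replaces the negotiation games.** The concrete negotiation game records the vertices already visited and checks consistency in its objective. In our game, the punishing side announces in advance a set of vertices in which it will stay. Consistency then disappears from the objective, and only the punished player's reward remains. This gives both (b) and the small certificates (Section 5).
2. **The requirement is never guessed.** It is an unknown of a linear program, so we need neither a bound on its size nor an explicit description of $\mathrm{nego}$ (Section 6).
3. **A single switching rule proves (a).** It replaces the two nested constructions in [1] (Section 3).

Section 7 extends (b) and (c) to the limit superior, a case that [2] explicitly excludes.

Several ideas are borrowed. Delaying a consistent play by longer and longer punishing loops appears in [1, 2], and [2] also uses positional strategies of the punishing side as certificates. The switching rule is a form of the "resets" of [1], in the spirit of Abreu's penal codes [9]. The hardness reduction is that of [1], which follows Ummels [10].

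We use two classical facts, stated in Section 4 and proved in the appendix. Beyond textbook material, we assume only that maximum cycle means [11] and linear programs [12] can be computed and solved in polynomial time.

## 3. From punishments to equilibria: proof of (a)

Let $\sigma$ be an $\varepsilon$-SPE. For $v\in V_i$ put
$$\lambda(v)=\inf\{\mu_i(\langle\sigma\rangle_h): h\text{ is a history ending in }v\}.\tag{1}$$
A suffix of a continuation is a continuation with the same payoffs. So every continuation of $\sigma$ is $\lambda$-consistent. If $h$ ends in $v\in V_i$, then $\sigma$ played after $h$ is therefore a $\lambda$-punishment at $v$. Its value is at most $\mu_i(\langle\sigma\rangle_h)+\varepsilon$. Taking the infimum over $h$ shows that $\lambda$ is an $\varepsilon$-fixed point. Hence $\lambda\ge\lambda^*$, and the outcome of $\sigma$ is $\lambda^*$-consistent.

Conversely, assume steady negotiation. Let $\lambda$ be any $\varepsilon$-fixed point and $\theta$ a $\lambda$-consistent play. For each $u$ with $\lambda(u)<+\infty$, choose a $\lambda$-punishment $\tau^u$ at $u$ of value at most $\lambda(u)+\varepsilon$.

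The profile $\sigma$ follows $\theta$ until the first deviation. Afterwards it always runs one of the $\tau^u$, according to this rule:

> Suppose player $i$ deviates by moving from $x$ to $y$. If some $\tau^u$ with $u\in V_i$ and $\lambda(u)\le\lambda(x)$ is running, keep it. Otherwise switch to $\tau^x$, with $xy$ as its history so far.

While $\tau^u$ runs, only the owner of $u$ has deviated since it started. By induction on histories, every continuation of $\sigma$ is thus $\lambda$-consistent. In particular $\lambda(x)<+\infty$ at the current vertex $x$, so $\tau^x$ exists when the rule needs it.

Now let $\pi$ extend a history $h$. Suppose that only $i$ deviates after $h$, and does so for the first time at $x$. Then $x$ lies on $\langle\sigma\rangle_h$, so $\lambda(x)\le\mu_i(\langle\sigma\rangle_h)$.

From this deviation on, the running punishment $\tau^u$ satisfies $u\in V_i$ and $\lambda(u)\le\lambda(x)$. Each further switch strictly decreases $\lambda(u)$. As $V$ is finite, some $\tau^u$ runs forever, and a suffix of $\pi$ is one of its $i$-plays. Therefore
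$$\mu_i(\pi)\le\lambda(u)+\varepsilon\le\lambda(x)+\varepsilon\le\mu_i(\langle\sigma\rangle_h)+\varepsilon .$$
So $\sigma$ is an $\varepsilon$-SPE with outcome $\theta$. ∎

## 4. Two classical facts

From now on the game is a mean-payoff game. We use one elementary observation freely. If all cycles of a finite weighted graph have mean weight at most $\alpha$, then every path with $k$ edges has weight at most $\alpha k+O(1)$. To see this, remove cycles from the path until it is simple.

The first fact is a form of the positional determinacy theorem of Ehrenfeucht and Mycielski [6].

**Fact A.** Let Max and Min play on a finite edge-weighted graph without dead ends, in which each position belongs to one of them. Suppose that from every position Min can ensure that the limit inferior of the mean weight is at most $\beta$. Then one can delete all but one outgoing edge at each position of Min so that every remaining cycle has mean weight at most $\beta$.

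The second fact describes the payoffs of paths in a graph [7, 8]. The *shape* of a play is the triple $(v,W,K)$ formed by its first vertex, the set of vertices it visits, and the set it visits infinitely often. A *flow on $K$* is a probability vector on the edges inside $K$ whose inflow equals its outflow at every vertex.

**Fact B.** Let $(v,W,K)$ be the shape of a play. Then it is also the shape of a lasso $gc^\omega$ with $g$ and $c$ of length $O(n^2)$. A vector $z\in\mathbb R^\Pi$ is the payoff of a play of this shape if and only if there are flows $(f^j)_{j\in\Pi}$ on $K$ such that
$$z_j=r_j\cdot f^j\le r_j\cdot f^k\qquad\text{for all }j,k\in\Pi.\tag{2}$$
In particular, these payoffs form a compact set.

## 5. Small optimal punishments: proof of (b)

Fix a requirement $\lambda$, a player $i$ and a vertex $v\in V_i$. A *scheme at $v$* consists of:

* a set $U\subseteq V$ that contains $v$ and all successors of the vertices in $U\cap V_i$;
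* for each $u\in U$, a play $\rho^u$ whose vertex set $W_u=\mathrm{Occ}(\rho^u)$ satisfies $u\in W_u\subseteq U$;
* for each $u\in U$, a map $s_u:W_u\to W_u$ that sends each vertex to one of its successors.

The scheme has a graph $D$ with nodes $(u,x)$, where $u\in U$ and $x\in W_u$. Its arcs are
$$\begin{aligned}(u,x)&\to(u,y)&&\text{if }y=s_u(x),\\ (u,x)&\to(y,y)&&\text{if }x\in V_i\text{ and }xy\in E,\end{aligned}$$
each of weight $r_i(xy)$.

The scheme is *$\lambda$-consistent* if all the plays $\rho^u$ are. Its *cost* is the largest number among the payoffs $\mu_i(\rho^u)$ and the mean weights of the cycles of $D$.

**Lemma 2.** A $\lambda$-consistent scheme at $v$ of cost $\alpha$ yields a $\lambda$-punishment at $v$ of value at most $\alpha$.

*Proof.* It suffices to define the profile on its $i$-histories. It works in phases. A new phase starts at time $0$ and after each deviation of $i$.

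A phase that starts at time $t$ in vertex $u$ first *stalls*: it follows $s_u$ until time $t^2$. It then follows $\rho^u$ from the first occurrence of the current vertex, which is possible because the stall stays in $W_u$. The closure property of $U$ ensures that every phase starts in $U$.

A continuation from this phase stays in $W_u=\mathrm{Occ}(\rho^u)$ and ends with a suffix of $\rho^u$. So it has the payoffs of $\rho^u$ and is $\lambda$-consistent. Thus the profile is a $\lambda$-punishment, and every $i$-play with finitely many deviations gives $i$ at most $\alpha$.

Consider an $i$-play with infinitely many deviations, and let a phase start at time $t$. Neither this phase nor any later one completes its stall before time $t^2$. So every move between times $t$ and $t^2$ is a stalling move or a deviation of $i$. Pairing each vertex with the first vertex of the current phase turns this segment into a path of $D$.

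The total reward of $i$ up to time $t^2$ is therefore at most $\alpha t^2+O(t)$. This holds for arbitrarily large $t$, so the payoff of $i$ is at most $\alpha$. ∎

**Lemma 3.** A $\lambda$-punishment $\tau$ at $v$ of value $\beta$ yields a $\lambda$-consistent scheme at $v$ of cost at most $\beta$.

*Proof.* Put
$$\mathcal W=\{\mathrm{Occ}(\langle\tau\rangle_h):h\text{ is an }i\text{-history of }\tau\},\qquad U=\bigcup\mathcal W .$$
Then $U$ is the set of last vertices of $i$-histories. So it contains $v$ and all successors of the vertices in $U\cap V_i$.

Define a zero-sum game as follows. For $x\in W\in\mathcal W$, Max has a position $(x,W)$ and Min has a position $[x,W]$. Min also has a position $[y]$ for each $y\in U$. From $(x,W)$, Max starts a two-move round of one of two kinds.

* **Pass:** $(x,W)\to[x,W]\to(y,W)$. Min chooses a successor $y\in W$ of $x$. One exists because $W$ is the vertex set of a play.
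* **Interrupt,** allowed if $x\in V_i$: $(x,W)\to[y]\to(y,W')$. Max chooses any successor $y$ of $x$. Min then chooses a set $W'\in\mathcal W$ containing $y$.

The move that chooses $y$ has weight $2r_i(xy)$, and the other move has weight $0$. So the round has mean weight $r_i(xy)$.

From any position $(x,W)$, Min can imitate $\tau$. She maintains an $i$-history $h$ that ends in $x$ and satisfies $\mathrm{Occ}(\langle\tau\rangle_h)\subseteq W$. To find the first $h$, she takes an $i$-history whose continuation has vertex set $W$, and extends it along $\tau$ until it reaches $x$. After a pass she chooses $y=\tau(h)$. After an interruption she chooses $W'=\mathrm{Occ}(\langle\tau\rangle_{hy})$. In both cases she replaces $h$ by $hy$, which preserves the invariant.

These histories build an $i$-play of $\tau$, so the limit inferior of the mean weight is at most $\beta$. From her own positions, Min obtains the same bound after one arbitrary move.

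Apply Fact A. Let $W_u$ be the set retained at $[u]$, and let $s_u(x)$ be the successor retained at $[x,W_u]$. Let $\rho^u$ be a continuation of $\tau$, after an $i$-history, whose vertex set is $W_u$. This defines a scheme.

Each $\rho^u$ is $\lambda$-consistent. It is also a suffix of an $i$-play, so $\mu_i(\rho^u)\le\beta$. Finally, the map $(u,x)\mapsto(x,W_u)$ sends each arc of $D$ to a round made of retained edges. It thus sends each cycle of $D$ to a closed walk with the same mean weight, and this mean is at most $\beta$. ∎

The auxiliary game may be exponentially large, but no algorithm will build it. The scheme is small because the position $[y]$ forgets the previous set, so a positional strategy announces at most $n$ sets.

**Proof of (b).** The *outline* of a scheme is obtained by replacing each play $\rho^u$ by its shape. There are finitely many outlines, and an outline determines $D$. For a fixed outline, the tuples $(\mu(\rho^u))_{u\in U}$ of the $\lambda$-consistent schemes form a compact set, by Fact B. The cost is a continuous function of this tuple.

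Suppose that a $\lambda$-punishment at $v$ exists. By Lemma 3 a $\lambda$-consistent scheme exists, and by compactness there is one of least cost. Lemma 2 turns it into a punishment, and by Lemma 3 no punishment has a smaller value. ∎

We have also shown that, for every real $\alpha$,
$$\mathrm{nego}(\lambda)(v)\le\alpha\iff\text{some }\lambda\text{-consistent scheme at }v\text{ has cost at most }\alpha.\tag{3}$$

## 6. Complexity

### Proof of (c)

Delete the vertices that are unreachable from $v_0$. Payoffs are bounded, so the requirement (1) is now real-valued. By Section 3, part (b) and (3), an instance is positive if and only if there exist:

* a requirement $\lambda\in\mathbb R^V$;
* a $\lambda$-consistent play $\theta$ from $v_0$ with $a\le\mu(\theta)\le b$;
* at each vertex $v$, a $\lambda$-consistent scheme of cost at most $\lambda(v)+\varepsilon$.

Guess the shape of $\theta$ and an outline at each vertex. This involves at most $n^2+1$ shapes. Each is given by a short lasso, so the guess has polynomial size and can be checked in polynomial time. For each $v$, compute the largest cycle mean $c_v$ in the graph $D$ of its outline. That graph has at most $n^2$ nodes.

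Introduce unknowns $\lambda(x)$ for $x\in V$. For each guessed shape $(\cdot,W,K)$, introduce its own unknown vector $z$ and flows $(f^j)$ on $K$. By Fact B, the required objects exist with the guessed shapes and outlines exactly when the following constraints are feasible.

1. For each shape: the constraints (2), and $z_j\ge\lambda(x)$ for all $j$ and all $x\in W\cap V_j$.
2. For the shape of $\theta$: $a\le z\le b$.
3. For the outline at each $v\in V_i$: $c_v\le\lambda(v)+\varepsilon$, and $z_i\le\lambda(v)+\varepsilon$ for each of its shapes.

This is a rational linear program of polynomial size. So the threshold problem is in NP.

It remains to compute $\lambda^*(v_0)$, for an arbitrary vertex $v_0$. Deleting unreachable vertices does not affect it, because $\mathrm{nego}(\lambda)(x)$ depends only on the part of the game reachable from $x$.

We have $\lambda^*\ge\mathrm{nego}(\lambda^*)-\varepsilon>-\infty$. If $\lambda^*(x)<+\infty$, then a punishment at $x$ exists. It provides a consistent play from every successor $y$ of $x$, so $\lambda^*(y)<+\infty$. Thus either $\lambda^*(v_0)=+\infty$ or $\lambda^*$ is real-valued.

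Consequently $\lambda^*(v_0)$ is the minimum of $\lambda(v_0)$ over the exponentially many programs above, with $\theta$ omitted. It is $+\infty$ if none is feasible. ∎

### Proof of (d)

We reduce from SAT. Given clauses $C_1,\dots,C_m$, take one player for each variable and one more player, Solver.

Solver owns the vertices $C_k$ and a sink $\bot$ with a loop. From $C_k$ she moves to a vertex $(C_k,\ell)$, where $\ell$ is a literal of $C_k$. This vertex belongs to the variable of $\ell$. It has an edge to $C_{k+1}$, with indices modulo $m$. If $\ell$ is negative, it also has an edge to $\bot$.

All rewards are $1$, with two exceptions. Solver gets $0$ on the loop at $\bot$, and a variable $p$ gets $0$ on the edges entering the vertices $(C_k,p)$. We ask for a $0$-SPE from $C_1$ that gives Solver payoff $1$.

Suppose that $\theta$ is the outcome of one. Then $\theta$ avoids $\bot$. Declare $p$ true if and only if $\mu_p(\theta)<1$. Each clause has a literal whose vertex is visited with positive upper frequency. If this literal is $p$, then $\mu_p(\theta)<1$. If it is $\neg p$, then $\mu_p(\theta)=1$, since otherwise $p$ would gain by moving to $\bot$. In both cases the clause is satisfied.

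Conversely, fix a satisfying assignment. Let Solver always choose a true literal, and let $p$ take an available edge to $\bot$ exactly when $p$ is true. If the play is at $\bot$ or about to enter it, every variable gets the maximum payoff $1$ and Solver has no influence. After any other history, Solver and the false variables get $1$, and no true variable ever has a choice. So this profile is a $0$-SPE giving Solver payoff $1$. ∎

This completes the proof of Theorem 1.

## 7. The limit superior

**Proposition 4.** Parts (b) and (c) remain true if some or all players use $\limsup$ instead of $\liminf$.

*Proof.* In (2), reverse the inequality for those players $j$. The proof of Fact B is unchanged, with maxima in place of minima for them. Lemma 3 still holds, because $\liminf\le\limsup$. Only the bound on the value in Lemma 2 needs a new argument, in the case where $i$ uses $\limsup$.

Cut an $i$-play whenever a stall is completed, and again after the next deviation. The pieces alternate between two kinds, and the last one may be infinite. Pieces of the first kind are paths of $D$. Pieces of the second kind follow one of finitely many suffixes of the plays $\rho^u$, except for a final deviation.

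Fix $\delta>0$. Since $\mu_i(\rho^u)\le\alpha$ for all $u$, there is a constant $C$ such that the first $k$ moves of any piece give $i$ a total reward of at most $(\alpha+\delta)k+C$. A piece of the first kind that starts at time $t$ lasts at least until time $t^2$. So the first $N$ moves meet $o(N)$ pieces, and the payoff of $i$ is at most $\alpha+\delta$. Let $\delta\to0$. ∎

We make no hardness claim for the case in which all players use $\limsup$.

## Appendix: proofs of the classical facts

**Proof of Fact A.** We use the standard discounting argument; compare [13]. Let $w$ denote the weights. For $0<\gamma<1$, the contraction principle gives a solution, bounded by $\max|w|$, of
$$d_\gamma(p)=\operatorname*{opt}_{p\to q}\big[(1-\gamma)w(pq)+\gamma d_\gamma(q)\big].$$
Here opt is max at positions of Max and min at positions of Min. Select an optimal edge at each position. Along some sequence $\gamma\to1$, the selection is constant and $d_\gamma$ converges to a vector $d$. Put $M=\max_p d(p)$.

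If Min is restricted to her selected edges, every remaining edge satisfies
$$d_\gamma(p)\ge(1-\gamma)w(pq)+\gamma d_\gamma(q).$$
Sum this around a cycle, divide by $1-\gamma$, and pass to the limit. The mean weight of the cycle is at most the mean of $d$ on it, and hence at most $M$.

If instead Max is restricted to his selected edges, the reverse inequalities hold. Then $d$ never decreases along an edge, and the mean weight of each cycle is at least the mean of $d$ on it. From a position where $d=M$, Max thus ensures a limit inferior of at least $M$. Hence $M\le\beta$. ∎

**Proof of Fact B.** The set $K$ induces a strongly connected graph with at least one edge. So it is the vertex set of a closed walk $c$ of length between $1$ and $n^2$.

Take a prefix of the given play that visits all of $W$ and ends at the base point of $c$. Cut it at the first visit to each vertex, and erase the cycles inside each part. The result $g$ has length at most $n^2$, and $gc^\omega$ has the given shape.

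For any play of this shape, let $F_t$ be the vector of edge frequencies in its first $t$ moves. Every limit point of $(F_t)$ is a flow on $K$. The payoff of $j$ is the minimum of $r_j\cdot f$ over these limit points $f$. Choosing a minimizer $f^j$ for each $j$ gives (2).

Conversely, suppose that (2) holds. Let $f_1,f_2,\dots$ run cyclically through the flows $f^j$. By repeatedly subtracting a cycle from the support, write each flow as a nonnegative combination of simple cycles. For each cycle that has coefficient $\kappa$ in $f_m$, insert $\lfloor m\kappa\rfloor$ turns around it into $c$. This gives a closed walk $L_m$ with edge counts $mf_m+O(1)$ and length $m+O(1)$. The play
$$g\,L_1^{1!}\,L_2^{2!}\,L_3^{3!}\cdots$$
has shape $(v,W,K)$.

The frequency vector of $L_m$ is $f_m+O(1/m)$, and one copy of $L_m$ is negligible compared with all that precedes it. So every limit point of $(F_t)$ is a convex combination of the $f^j$.

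The $m$-th block has length $(m+O(1))\,m!$, while all that precedes it has length $O(m!)$. So every $f^j$ is a limit point. The payoff of $j$ is therefore $\min_k r_j\cdot f^k=z_j$.

Finally, the set of payoffs is a linear image of the compact set of tuples $(f^j)$ that satisfy the inequalities in (2). Hence it is compact. ∎

## References

1. L. Brice, J.-F. Raskin, M. van den Bogaard. Subgame-perfect equilibria in mean-payoff games. *Logical Methods in Computer Science* 19(4), 6:1–6:38, 2023. arXiv:2203.08546. Conference version: CONCUR 2021.
2. L. Brice, J.-F. Raskin, M. van den Bogaard. The complexity of SPEs in mean-payoff games. ICALP 2022. arXiv:2202.08499.
3. L. Brice. *Equilibria in Multiplayer Graph Games: An Algorithmic Study.* PhD thesis, Université libre de Bruxelles. arXiv:2605.19954.
4. L. Brice. The weak negotiation function. arXiv:2611.34442, 2026.
5. J. Flesch, A. Predtetchinski. A characterization of subgame-perfect equilibrium plays in Borel games of perfect information. *Mathematics of Operations Research* 42(4), 1162–1179, 2017.
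6. A. Ehrenfeucht, J. Mycielski. Positional strategies for mean payoff games. *International Journal of Game Theory* 8, 109–113, 1979.
7. K. Chatterjee, L. Doyen, H. Edelsbrunner, T. A. Henzinger, P. Rannou. Mean-payoff automaton expressions. CONCUR 2010.
8. M. Ummels, D. Wojtczak. The complexity of Nash equilibria in limit-average games. CONCUR 2011. arXiv:1109.6220.
9. D. Abreu. On the theory of infinitely repeated games with discounting. *Econometrica* 56, 383–396, 1988.
10. M. Ummels. The complexity of Nash equilibria in infinite multiplayer games. FoSSaCS 2008.
11. R. M. Karp. A characterization of the minimum cycle mean in a digraph. *Discrete Mathematics* 23, 309–311, 1978.
12. L. G. Khachiyan. A polynomial algorithm in linear programming. *Soviet Mathematics Doklady* 20, 191–194, 1979.
13. U. Zwick, M. Paterson. The complexity of mean payoff games on graphs. *Theoretical Computer Science* 158, 343–359, 1996.
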